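\documentclass[12pt]{article}
\usepackage{amsmath,latexsym,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rAC}{\mathrm{AC}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tM}{\tilde{\mathcal{M}}}
\newcommand{\tN}{\tilde{\mathcal{N}}}
\newcommand{\fH}{\mathfrak{H}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{An elementary proof of the conjugacy of the relative
bicentralizer flow and the relative flow of weights}
\author{Claude}
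\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Masuda proved that the relative bicentralizer flow of $\cN\subset\cM$ is
conjugate to the relative flow of weights when $\cN$ is an injective
factor of type III$_1$ and the inclusion has finite index, or is
irreducible and discrete. We give a short proof which uses neither the
bicentralizer theorems of Haagerup and Popa nor their later
generalizations. Its analytic part consists of a fourth moment estimate
and a polar decomposition, and it reproves Haagerup's theorem on the way.
\end{abstract}

\section{Introduction}

The classification of injective factors was completed when U. Haagerup
\cite{Ha} showed that an injective factor of type III$_1$ has trivial
bicentralizer, the condition to which A. Connes \cite{Co85} had reduced
the problem. S. Popa \cite{Po} adapted Haagerup's argument to subfactors
of finite index. Later H. Ando, U. Haagerup, C. Houdayer and A. Marrakchi
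\cite{AHHM} constructed a canonical flow on the relative bicentralizer of
an inclusion $\cN\subset\cM$, and raised the question of its conjugacy to
the relative flow of weights on $\cN'\cap\tM$. T. Masuda
\cite[Theorem 3.4]{Mas} gave an explicit conjugacy for injective $\cN$,
when the inclusion has finite index or is irreducible and discrete. His
proof rests on the theorems of Haagerup and Popa and on Izumi's canonical
extension of endomorphisms \cite{Iz}.

More general results are now available. Marrakchi
\cite[Theorems D and E]{Ma25} computed the relative bicentralizer for
every injective $\cN$ with expectation. He derived it from the weak
Dixmier property by implementing binormal states in ultrapowers.
Houdayer and Marrakchi \cite{HM} solved the bicentralizer problem for all
factors of type III$_1$, using the ergodicity of the bicentralizer flow
and a resonance phenomenon; see \cite{OA2} for another proof and
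\cite{OA1} for the relative version. S. Zhou \cite{Zh} proved the weak
Dixmier property in general by means of Poisson boundaries, and passes from
it to bicentralizers through \cite{Ha} and \cite{Ma25}. For injective $\cN$
the weak Dixmier property follows at once from hyperfiniteness, so that this
passage is where the difficulty lies.

The purpose of this note is to prove Masuda's theorem
(Theorem \ref{thm:flow}) without any of these bicentralizer theorems, and
without the uniqueness of the injective factor of type III$_1$. The
passage just mentioned is replaced by Lemma \ref{lem:signs} and
Proposition \ref{prop:key}. Given matrix units $w_{kl}$ in a small corner
of $\tN$, we form a matrix $A$ over $\cN$ out of the row $(w_{1k})_k$. An
element $b$ of the bicentralizer almost commutes with $|A|$, uniformly in
the size of the matrix. The polar part of $A$ then gives a formula for an
operator which is close to $b$ and commutes exactly with all $w_{kl}$. No
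maximality argument, ultrapower or ergodicity theorem is involved. Apart
from modular theory and the results of \cite{AHHM} needed to state the
theorem, we use only the hyperfiniteness of injective II$_1$ factors, the
Connes--Takesaki relative commutant theorem, and basic index theory.

The idea of exploiting the injectivity of $\tN$, that is, of the
centralizer of a dominant weight, is Haagerup's; for inclusions it is used
in \cite{Po}, \cite{AHHM} and \cite{Ma25}. Randomization followed by a fourth
moment bound and truncation is a known device \cite{HaMu}, \cite{IV}, and
forms of it are applied to bicentralizers in \cite[Section 2]{Ma25} and
\cite{OA2}. Lemma \ref{lem:fourier} is close in spirit to the analysis of
modular endomorphisms in \cite{Iz}. The formula for the conjugacy and the
computation of the flow on its eigenoperators are taken from \cite{Mas},
which follows \cite{AHHM} for the latter. The step which we have not seen
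elsewhere is the use of $|A|$ in Proposition \ref{prop:key}.

\section{Preliminaries and notations}

All von Neumann algebras below have separable predual. We fix an
injective factor $\cN$ of type III$_1$, a factor $\cM\supset\cN$ with a
faithful normal conditional expectation $E:\cM\to\cN$, and a faithful
normal state $\varphi=\varphi\circ E$ on $\cM$. Let $H=L^2(\cM)$ be the
standard bimodule, $\xi=\varphi^{1/2}$, $\Delta$ the modular operator, and
$\sigma_t=\sigma^\varphi_t$. For $a\in\cM$ we write
$a\varphi=\varphi(\,\cdot\,a)$, $\varphi a=\varphi(a\,\cdot\,)$ and
\[
 [a,\xi]=a\xi-\xi a=(1-\Delta^{1/2})a\xi .
\]
The modular conjugation shows that $\|[a^*,\xi]\|=\|[a,\xi]\|$.

\begin{df}
Let $\rAC(\cN,\varphi)$ be the set of bounded sequences $(a_n)$ in $\cN$
such that $\|a_n\varphi-\varphi a_n\|\to0$. The relative bicentralizer
$\cB=\rB(\cN\subset\cM,\varphi)$ is the von Neumann algebra of all
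$b\in\cM$ such that $[a_n,b]\to0$ strongly whenever
$(a_n)\in\rAC(\cN,\varphi)$.
\end{df}

By \cite[Theorem A]{AHHM}, there are a flow
$(\beta^\varphi_\lambda)_{\lambda>0}$ on $\cB$ and, for each faithful normal
state $\psi=\psi\circ E$, an isomorphism
$\beta^{\psi,\varphi}:\cB\to\rB(\cN\subset\cM,\psi)$. They are determined by
the following conditions on bounded sequences $(a_n)$ in $\cN$ and
$b\in\cB$:
\begin{align*}
 \|a_n\varphi-\lambda\varphi a_n\|\to0
 &\ \Longrightarrow\ a_nb-\beta^\varphi_\lambda(b)a_n\to0\ \text{ strongly},\\
 \|a_n\varphi-\psi a_n\|\to0
 &\ \Longrightarrow\ a_nb-\beta^{\psi,\varphi}(b)a_n\to0\ \text{ strongly}.
\end{align*}

The next two lemmas are standard, and we include their proofs. In the
second one, (1) goes back to \cite{Co76}, and (2) is a commutator form of
the Araki--Yamagami inequality \cite{AY}. For a matrix $A=(a_{ik})$ over
$\cN$, put $\|[A,\xi]\|_2^2=\sum_{i,k}\|[a_{ik},\xi]\|^2$.

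\begin{lem}\label{lem:ac}
$(1)$ For $a\in\cN$, we have $\|a\varphi-\varphi a\|\le2\|[a,\xi]\|$. \\
$(2)$ Let $\psi$ be a faithful normal positive functional on $\cN$, and
$(a_n)$ a bounded sequence in $\cN$ with $\|a_n\varphi-\psi a_n\|\to0$.
Then $a_n-[D\psi:D\varphi]_s\sigma_s(a_n)\to0$ strongly for every $s\in\bR$.
\end{lem}
\textbf{Proof.} (1) follows from $\varphi(ya)-\varphi(ay)=
\langle y[a,\xi],\xi\rangle-\langle y\xi,[a^*,\xi]\rangle$.

(2) Suppose first that $\psi=\varphi$. Since $\rAC(\cN,\varphi)$ is a unital
C$^*$-algebra, we may assume that the $a_n$ are unitaries. The
Powers--St{\o}rmer inequality gives $(1-\Delta^{1/2})a_n\xi\to0$, and so
$(1-\Delta^{is})a_n\xi\to0$ by the spectral theorem. For general $\psi$,
apply this case to $a_n\otimes e_{12}$ and the functional
$\psi\oplus\varphi$ on $\cN\otimes M_2(\bC)$. \hfill$\Box$

\begin{lem}\label{lem:lip}
$(1)$ If $h=h^*\in\cN$ and $g:\bR\to\bR$ is $1$-Lipschitz, then
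$\|[g(h),\xi]\|\le\|[h,\xi]\|$. \\
$(2)$ Let $A$ be a bounded matrix over $\cN$ with $m<\infty$ columns and
countably many rows, and $|A|=(A^*A)^{1/2}\in M_m(\cN)$. Then
$\|[|A|,\xi]\|_2\le\sqrt2\,\|[A,\xi]\|_2$.
\end{lem}
\textbf{Proof.} Left and right multiplication by $h$ are commuting
self-adjoint operators, so (1) follows from their joint spectral
decomposition. The same argument applies to a self-adjoint $h\in M_d(\cN)$
and the vector $\mathrm{diag}(\xi,\dots,\xi)$ of the bimodule $M_d(H)$. If
$A$ has finitely many rows, we obtain (2) by taking $g(t)=|t|$ and
\[
 h=\begin{pmatrix}0&A^*\\A&0\end{pmatrix},\qquad
 |h|=\begin{pmatrix}|A|&0\\0&|A^*|\end{pmatrix}.
\]
In general, let $A_r$ consist of the first $r$ rows of $A$. Then
$|A_r|\to|A|$ $*$-strongly, and we pass to the limit. \hfill$\Box$

\bigskip

We use the usual concrete form of the core. On $K=L^2(\bR)$, put
$(u_sf)(t)=f(t-s)$ and $(\chi_rf)(t)=e^{-irt}f(t)$, and write $u_s=e^{isP}$.
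The core $\tM\subset\cM\otimes\bB(K)$ is generated by
\[
 (\pi(x)\zeta)(t)=\sigma_{-t}(x)\zeta(t)\quad(x\in\cM),\qquad
 \lambda^\varphi(s)=1\otimes u_s\quad(s\in\bR).
\]
It commutes with $\Delta^{is}\otimes u_s^*$, and its trace scaling action
is $\theta_r=\Ad(1\otimes\chi_r)$. Thus
$\theta_r(\lambda^\varphi(s))=e^{-irs}\lambda^\varphi(s)$. The operators
$\pi(\cN)$ and $\lambda^\varphi(s)$ generate the core
$\tN\subset\cN\otimes\bB(K)$. This is an injective factor of type
II$_\infty$, in which the spectral projections of $1\otimes P$ for bounded
intervals are finite \cite{Ta}. The relative flow of weights is the
restriction of $\theta$ to $\cN'\cap\tM:=\pi(\cN)'\cap\tM$. We set
\[
 \cD=\tN'\cap(\cM\otimes\bB(K)),\qquad
 \fH_s=\{V\in\cM\mid Vx=\sigma_s(x)V\text{ for all }x\in\cN\}.
\]
Note that $\fH_0=\cN'\cap\cM$, $\fH_s\fH_t\subset\fH_{s+t}$ and
$\fH_s^*=\fH_{-s}$. Directly from the definition of $\pi$, for
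$T\in\bB(H)$ we have
\begin{equation}\label{eq:comm}
 T\otimes u_s^*\in\pi(\cN)'\iff Tx=\sigma_s(x)T\ \text{ for all }x\in\cN.
\end{equation}
Hence we get unital $*$-algebras
\[
 \cB_0=\mathrm{span}\bigcup_{s\in\bR}\fH_s\subset\cM,\qquad
 \cD_0=\mathrm{span}\{V\otimes u_s^*\mid s\in\bR,\ V\in\fH_s\}\subset\cD.
\]

Here are the results that we quote.

\begin{thm}\label{thm:classical}
$(1)$ {\upshape\cite{Co76}} An injective factor of type II$_1$ is generated
by an increasing sequence of unital matrix subalgebras. \\
$(2)$ {\upshape\cite[Theorem II.5.1]{CT}} $\tN'\cap(\cN\otimes\bB(K))=\bC$.
\end{thm}

Let $\cM_1\subset\bB(H)$ be the basic extension, $e_\cN$ the Jones
projection, and $\hat E:\cM_1\to\cM$ the dual operator valued weight. The
inclusion is called discrete if $E\circ\hat E$ is semifinite on
$\cN'\cap\cM_1$.

\begin{thm}[\cite{PP}, \cite{Ko}, \cite{Hi}, \cite{ILP}]\label{thm:index}
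$(1)$ If $\cN\subset\cM$ has finite index, or is irreducible and discrete,
there are projections $z_j\in\cN'\cap\cM_1$ with $e_\cN\le z_j\nearrow1$
such that $\cN z_j\subset z_j\cM_1z_j$ has finite index and
$z_j\cM_1e_\cN\subset\cM e_\cN$. \\
$(2)$ If $E_0$ is an expectation of finite index $c$ from a factor onto a
subfactor, then $(E_0\otimes\id_{\bB(K)})(x)\ge c^{-1}x$ for all $x\ge0$. \\
$(3)$ If $\cN\subset\cM$ has finite index and $E$ is minimal, then
$\cN'\cap\cM$ is finite dimensional and $E$ is a trace on it. For a nonzero
projection $p\in\cN'\cap\cM$, the minimal indices satisfy
$[p\cM p:\cN p]=E(p)^2[\cM:\cN]$.
\end{thm}

In (1), one takes $z_j=1$ when the index is finite. In the irreducible
discrete case, $\cN'\cap\cM_1$ is a direct sum of matrix algebras on each of
which $\hat E$ is finite, and $z_j$ is the unit of a finite partial sum.
The last inclusion in (1) is then the push down lemma. See
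\cite[Sections 2 and 3]{ILP}.

\section{Main results}

The first two statements carry all the analysis. They need no assumption on
the index.

\begin{lem}\label{lem:signs}
For $b\in\cB$ and $\varepsilon>0$, there is $\delta>0$ with the following
property. For any finite family of self-adjoint $h_j\in\cN$ with
$\sum_jh_j^2=1$,
\[
 \sum_j\|[h_j,\xi]\|^2\le\delta^2\ \Longrightarrow\
 \sum_j\|[h_j,b]\xi\|^2\le\varepsilon^2 .
\]
\end{lem}
\textbf{Proof.} We may assume $\|b\|\le1$. Put $R=12/\varepsilon$ and
$\gamma=\varepsilon/(3R)$. By the definition of $\cB$ and Lemma
\ref{lem:ac}(1), there is $\delta_0>0$ such that $\|[a,b]\xi\|\le\gamma$ for
every contraction $a\in\cN$ with $\|[a,\xi]\|\le\delta_0$. With
$C=2/\delta_0$, it follows that
\begin{equation}\label{eq:modulus}
 \|[a,b]\xi\|\le\gamma\|a\|+C\|[a,\xi]\|,\qquad a\in\cN.
\end{equation}
We show that $\delta=\varepsilon/(3C)$ works.

Let $h=\sum_j\epsilon_jh_j$, where the $\epsilon_j$ are independent uniform
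random signs. Then $h^2=1+\sum_{i<j}\epsilon_i\epsilon_j(h_ih_j+h_jh_i)$.
Using $(x+x^*)^2\le2(x^*x+xx^*)$, we get
\[
 \bE(h^4)=1+\sum_{i<j}(h_ih_j+h_jh_i)^2\le1+2\sum_{i,j}h_ih_j^2h_i=3 .
\]
Let $k=g(h)$, where $g(t)=\max(-R,\min(t,R))$. As $|t-g(t)|\le t^2/R$, we
have $\bE((h-k)^2)\le3/R^2$. Evaluating this at $b\xi$ and at $\xi$ gives
$(\bE\|[h-k,b]\xi\|^2)^{1/2}\le4/R$. On the other hand,
$\|[k,b]\xi\|\le\gamma R+C\|[h,\xi]\|$ by \eqref{eq:modulus} and Lemma
\ref{lem:lip}(1). Since the signs are orthonormal,
\[
 \Bigl(\sum_j\|[h_j,b]\xi\|^2\Bigr)^{1/2}
 =\bigl(\bE\|[h,b]\xi\|^2\bigr)^{1/2}
 \le\frac4R+\gamma R+C\Bigl(\sum_j\|[h_j,\xi]\|^2\Bigr)^{1/2}\le\varepsilon .
\]
\hfill$\Box$

\begin{prop}\label{prop:key}
For $b\in\cB$ and $\varepsilon>0$, there are $F\in\cD$ and a unit vector
$f\in K$ such that $\|(F-b\otimes1)(\xi\otimes f)\|\le\varepsilon$.
\end{prop}
\textbf{Proof.} Take $\delta$ from Lemma \ref{lem:signs}, and $\kappa>0$
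with $\sqrt2(e^\kappa-1)\le\delta$. Put
$p=1\otimes1_{[-\kappa,\kappa]}(P)\in\tN$, and fix a unit vector $f$ in the
range of $1_{[-\kappa,\kappa]}(P)$. By Theorem \ref{thm:classical}(1), the
factor $\cQ=p\tN p$ is generated by an increasing sequence of unital matrix
subalgebras $\cQ_n$.

Fix $n$, and let $(w_{kl})_{k,l=1}^m$ be matrix units of $\cQ_n$. Define
\[
 A:H\otimes\bC^m\to H\otimes K,\qquad
 A(\eta\otimes e_k)=w_{1k}(\eta\otimes f),
\]
where $(e_k)$ is the standard basis. With respect to an orthonormal basis
of $K$, the operator $A$ is a matrix $(a_{ik})$ over $\cN$. Since
$\sum_kw_{1k}^*w_{1k}=p$, we have $\sum_{i,k}a_{ik}^*a_{ik}=1$.

The operator $w_{1k}$ commutes with $\Delta^{is}\otimes u_s^*$. So the
vector $w_{1k}(\xi\otimes f)$, like $\xi\otimes f$, has spectral support in
$[-\kappa,\kappa]$ for $\log\Delta\otimes1-1\otimes P$. It also lies in the
range of $p$. Hence its spectral support for $\log\Delta\otimes1$ is
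contained in $[-2\kappa,2\kappa]$, and
\[
 \|[A,\xi]\|_2^2
 =\sum_k\|((1-\Delta^{1/2})\otimes1)\,w_{1k}(\xi\otimes f)\|^2
 \le(e^\kappa-1)^2 .
\]
By Lemma \ref{lem:lip}(2), $\|[|A|,\xi]\|_2\le\delta$.

Write $|A|=\sum_jh_j\otimes y_j$, where $(y_j)$ is an orthonormal basis of
$(M_m(\bC),\Tr)$ consisting of self-adjoint matrices. The $h_j$ are
self-adjoint, and $\sum_jh_j^2=(\id\otimes\Tr)(A^*A)=1$. The two sums in
Lemma \ref{lem:signs} are unchanged when the $h_j$ are replaced by the
entries of $|A|$, since this is a unitary change of basis. Therefore
\begin{equation}\label{eq:abs}
 \sum_k\|[b\otimes1,|A|](\xi\otimes e_k)\|^2\le\varepsilon^2 .
\end{equation}

Let $A=U|A|$ be the polar decomposition. The matrix $U$ has entries in
$\cN$, and $U=w_{11}U$. Put
\[
 X=U(b\otimes1)U^*,\qquad F_n=\sum_kw_{k1}Xw_{1k}\in p(\cM\otimes\bB(K))p .
\]
Then $F_n$ commutes with $\cQ_n$, and $\|F_n\|\le\|b\|$. From $U^*U|A|=|A|$
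we get $XA-A(b\otimes1)=U[b\otimes1,|A|]$. Together with
$w_{1k}F_n=Xw_{1k}$, this gives
\[
 w_{1k}(F_n-b\otimes1)(\xi\otimes f)
 =(XA-A(b\otimes1))(\xi\otimes e_k)
 =U[b\otimes1,|A|](\xi\otimes e_k).
\]
The vector $(F_n-b\otimes1)(\xi\otimes f)$ lies in the range of $p$. Summing
the squared norms over $k$ and using \eqref{eq:abs}, we obtain
$\|(F_n-b\otimes1)(\xi\otimes f)\|\le\varepsilon$.

A weak limit point $F_\infty$ of $(F_n)$ satisfies the same estimate and
commutes with $\cQ$. Choose partial isometries $v_i\in\tN$ with $v_1=p$,
$v_i^*v_i=p$ and $\sum_iv_iv_i^*=1$. Then $F=\sum_iv_iF_\infty v_i^*$
commutes with $\tN$, because $v_i^*\tN v_l\subset\cQ$. Since $Fp=F_\infty$,
this $F$ is as required. \hfill$\Box$

\bigskip

\noindent
\textbf{Remark.} If $\cM=\cN$, then $\cD=\bC$ by Theorem
\ref{thm:classical}(2). So Proposition \ref{prop:key} already proves
Haagerup's theorem that $\cN$ has trivial bicentralizer.

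\bigskip

From now on we are in the setting of \cite{Mas}: \emph{either
$\cN\subset\cM$ has finite index and $E$ is the minimal expectation, or
$\cN\subset\cM$ is irreducible and discrete.}

\begin{lem}\label{lem:fourier}
For $F\in\cD$ and $f\in K$, the vector $F(\xi\otimes f)$ belongs to the
closure of $\cD_0(\xi\otimes f)$.
\end{lem}
\textbf{Proof.} Let $z=z_j$ be as in Theorem \ref{thm:index}(1), and
$E_z:z\cM_1z\to\cN z$ an expectation of finite index $c$. Put
$\cD_z=\tN'\cap(z\cM_1z\otimes\bB(K))$. By Theorem \ref{thm:classical}(2),
$E_z\otimes\id$ maps $\cD_z$ to the scalars, so it is a state on $\cD_z$. By
Theorem \ref{thm:index}(2), this state is at least $c^{-1}$ on every nonzero
projection. Hence $\cD_z$ is finite dimensional.

The group $\theta_r=\Ad(1\otimes\chi_r)$ preserves $\cD_z$ and fixes
$e_\cN\otimes1\in\cD_z$. Thus $(z\otimes1)F(e_\cN\otimes1)\in\cD_z$ is a
finite sum of elements $G_s=G_s(e_\cN\otimes1)\in\cD_z$ with
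$\theta_r(G_s)=e^{irs}G_s$. The operator $G_s(1\otimes u_s)$ commutes with
all $1\otimes\chi_r$ and $1\otimes u_t$, and these generate
$1\otimes\bB(K)$. So $G_s=T_s\otimes u_s^*$ with $T_s\in z\cM_1e_\cN$, and
$T_s=V_se_\cN$ for some $V_s\in\cM$. By \eqref{eq:comm},
$V_sx\xi=\sigma_s(x)V_s\xi$ for $x\in\cN$, that is, $V_s\in\fH_s$. We
conclude that
\[
 (z_j\otimes1)F(\xi\otimes f)=\sum_s(V_s\otimes u_s^*)(\xi\otimes f)
 \in\cD_0(\xi\otimes f).
\]
Now let $j\to\infty$. \hfill$\Box$

\begin{lem}\label{lem:fixed}
Every $V\in\fH_s$ is fixed by $\sigma$, and satisfies $E(V)=\varphi(V)1$.
If $s\ne0$, then $\varphi(V)=0$.
\end{lem}
\textbf{Proof.} In both cases $\cN'\cap\cM$ is finite dimensional and
$\sigma$-invariant, and $\varphi$ is a trace on it. So $\sigma$ fixes it
pointwise. It is therefore enough to show that $\sigma$ fixes $q\fH_sp$,
where $p,q$ are minimal projections of $\cN'\cap\cM$. For $V,W\in q\fH_sp$
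we have $V^*W\in\bC p$ and $VV^*\in\bC q$. Hence this space, if nonzero, is
spanned by a partial isometry $w$ with $w^*w=p$ and $ww^*=q$. As the space
is $\sigma$-invariant, $\sigma_t(w)=\mu^{it}w$ for some $\mu>0$, and
\[
 \varphi(q)=\|\Delta^{1/2}w\xi\|^2=\mu\,\varphi(p).
\]
In the irreducible case $p=q=1$. In the finite index case, $\Ad w$ carries
$\cN p\subset p\cM p$ onto $\cN q\subset q\cM q$, so
$\varphi(p)=\varphi(q)$ by Theorem \ref{thm:index}(3). Either way $\mu=1$.

Finally, for $V\in\fH_s$ the operator $E(V)\otimes u_s^*$ commutes with
$\tN$ by \eqref{eq:comm}. It is a scalar by Theorem \ref{thm:classical}(2),
which proves the remaining assertions. \hfill$\Box$

\bigskip

We can now recover the description of the bicentralizer given in
\cite[Theorem 3.2]{Mas}.

\begin{thm}\label{thm:bicent}
$(1)$ The relative bicentralizer $\cB$ is the weak closure of $\cB_0$. It is
fixed pointwise by $\sigma$, and $E|_\cB=\varphi|_\cB$ is a faithful normal
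tracial state. \\
$(2)$ For $V\in\fH_s$, we have $\beta^\varphi_\lambda(V)=\lambda^{is}V$ and
$\beta^{\psi,\varphi}(V)=[D\psi:D\varphi]_sV$.
\end{thm}
\textbf{Proof.} Let $\psi$ and $(a_n)$ be as in Lemma \ref{lem:ac}(2). For
$V\in\fH_s$,
\[
 a_nV-[D\psi:D\varphi]_sVa_n=\bigl(a_n-[D\psi:D\varphi]_s\sigma_s(a_n)\bigr)V
 \to0\quad\text{strongly}.
\]
Taking $\psi=\varphi$ shows that $\cB_0\subset\cB$. Taking
$\psi=\lambda\varphi$, or an arbitrary faithful normal state, proves (2).

Let $b\in\cB$ and $\varepsilon>0$. By Proposition \ref{prop:key} and Lemma
\ref{lem:fourier}, there is a unit vector $f$ such that $b\xi\otimes f$ is
within $2\varepsilon$ of a finite sum $\sum_sV_s\xi\otimes u_s^*f$ with
$V_s\in\fH_s$. So $b\xi$ is within $2\varepsilon$ of
$\sum_s\langle u_s^*f,f\rangle V_s\xi$. Hence
$b\xi\in\overline{\cB_0\xi}$. By Lemma \ref{lem:fixed}, $\sigma$ fixes
$\cB_0''$, so there is a $\varphi$-preserving expectation from $\cM$ onto
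$\cB_0''$. It is implemented by the projection onto $\overline{\cB_0\xi}$,
and thus it fixes $b$. This proves $\cB=\cB_0''$. The rest of (1) follows
from Lemma \ref{lem:fixed}. \hfill$\Box$

\begin{thm}[{\cite[Theorem 3.4]{Mas}}]\label{thm:flow}
There is a $*$-isomorphism
$\alpha:\rB(\cN\subset\cM,\varphi)\to\cN'\cap\tM$ such that
\[
 \alpha(V)=\lambda^\varphi(s)^*\pi(V)\quad(V\in\fH_s),\qquad
 \alpha\circ\beta^\varphi_\lambda=\theta_{\log\lambda}\circ\alpha
 \quad(\lambda>0).
\]
In particular, the relative bicentralizer flow is conjugate to the relative
flow of weights.
\end{thm}
\textbf{Proof.} By Lemma \ref{lem:fixed},
$\lambda^\varphi(s)^*\pi(V)=V\otimes u_s^*$ for $V\in\fH_s$. So
$\cD_0\subset\cN'\cap\tM$.

Let $F\in\cN'\cap\tM$ and $(a_n)\in\rAC(\cN,\varphi)$. By Lemma
\ref{lem:ac}(2) and dominated convergence, $\pi(a_n)-a_n\otimes1\to0$
strongly, and hence $[a_n\otimes1,F]\to0$ strongly. Thus all matrix entries
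of $F$ lie in $\cB$, that is, $F\in\cB\otimes\bB(K)$. By Theorem
\ref{thm:bicent}(1), $F$ commutes with $\Delta^{is}\otimes1$. It also
commutes with $\Delta^{is}\otimes u_s^*$, and therefore with $1\otimes u_s$.
Since $L(\bR)=\{u_s\}''$ is maximal abelian in $\bB(K)$, we have shown that
\[
 \cD_0\subset\cN'\cap\tM\subset\cD\cap(\cB\otimes L(\bR)).
\]
Choose a unit vector $f\in K$ with nowhere vanishing Fourier transform. Then
$\xi\otimes f$ defines a faithful normal tracial state $\tau$ on
$\cB\otimes L(\bR)$. By Lemma \ref{lem:fourier}, $\cD_0$ is dense in
$\cN'\cap\tM$ for the $2$-norm of $\tau$, and hence weakly dense.

By Lemma \ref{lem:fixed}, the spaces $\fH_s$ are mutually orthogonal for
$\varphi$, and $\tau(V\otimes u_s^*)=\varphi(V)$ for $V\in\fH_s$. So
$\alpha(\sum_sV_s)=\sum_sV_s\otimes u_s^*$ is a well defined
$*$-homomorphism from $\cB_0$ onto $\cD_0$ with $\tau\circ\alpha=\varphi$.
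Both states are faithful and normal, so $\alpha$ extends to an isomorphism
of the weak closures $\cB$ and $\cN'\cap\tM$. For $V\in\fH_s$,
\[
 \theta_{\log\lambda}(\alpha(V))=\lambda^{is}V\otimes u_s^*
 =\alpha(\beta^\varphi_\lambda(V))
\]
by Theorem \ref{thm:bicent}(2). By normality, $\alpha$ intertwines the two
flows. \hfill$\Box$

\bigskip

\noindent
\textbf{Remark.} The hypothesis on the inclusion was used only through
Theorem \ref{thm:index}(1) and the fact that $\sigma$ fixes $\fH_s$. Both
also hold for a possibly reducible crossed product $\cM=\cN\rtimes G$ by a
countable group, with its canonical expectation, a case pointed out in
\cite{Mas}. Indeed, if $v_g$ are the implementing unitaries, take for $z_j$
finite sums of the projections $v_ge_\cN v_g^*$. Each Fourier term of an
element of $\fH_s$ is a multiple of a unitary $w\in\fH_s$ such that $\Ad w$
commutes with $E$. Then $\varphi\circ\Ad w=\varphi$, so $\sigma$ fixes $w$.
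Hence Theorems \ref{thm:bicent} and \ref{thm:flow} hold for these
inclusions as well.

\end{document}
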